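\documentclass[aps,a4paper,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bbm}
\newcommand{\Z}[1]{\ensuremath{\mathbbm{Z}_{#1}}}
\newcommand{\one}{\mathbbm{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact BFB conditions for the general 3HDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain necessary and sufficient bounded from below (BFB) conditions for the most general three Higgs doublet model (3HDM), with all 45 quartic couplings arbitrary. The charge breaking directions are traded for neutral directions of a second potential, whose coupling matrix is the inverse of the original one. Each of the two neutral problems is then solved by an explicit $30\times30$ determinant. The quartic potential is BFB if and only if it is non-negative along at most 75 neutral directions and on at most 75 two-doublet subspaces, all read off from these determinants. No symmetry or genericity is assumed, so the result covers the $\Z2\times\Z2$ model and the hitherto open $\Z3$ model. The same construction locates a global minimum of the full potential. For the $A_4$ model we obtain the conditions in closed form, proving a recent conjecture of Lavoura and Milagre.
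\end{abstract}

\maketitle

\section{Introduction}

Extra scalar doublets appear in many attempts to explain dark matter, the origin of CP violation, or the pattern of fermion masses. Before any such model is compared with data, one must know that its potential is bounded from below (BFB). For two doublets the answer is known in full generality \cite{MMNN,Ivanov07}. For three doublets (3HDM) it has been pursued one symmetry at a time.

Faro and Ivanov \cite{FI} solved the $U(1)\times U(1)$ case, and showed that boundedness along the neutral directions (BFB-n) does not imply boundedness along the charge breaking ones (BFB-c). The $U(1)\times\Z2$ case was solved in \cite{Faro}. For $\Z2\times\Z2$, sufficient conditions were found in \cite{GOO}. Boto, Rom\~ao and Silva \cite{BRS} then proposed a general way to obtain sufficient conditions, by applying copositivity to a lower potential. They noted that such conditions discard good points, and that exact ones were missing for $\Z2\times\Z2$ and $\Z3$.

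The first of these gaps has since been closed. After the numerical approach of \cite{JLM}, exact finite tests were given for real \cite{AA1} and complex \cite{AA2} $\Z2\times\Z2$ couplings. These rely on the special form of that potential. For $A_4$, the BFB-n conditions were proved in \cite{BI}, following the solution of the $S_4$ case \cite{IV}. Lavoura and Milagre \cite{LM} have recently found necessary conditions which include BFB-c, and conjectured on numerical grounds that they are sufficient. The $\Z3$ model is still studied with sufficient conditions only \cite{Z3}, and the general 3HDM is described as unsolved in the current literature \cite{GOOFy}.

Of course, positivity of a polynomial is decidable in principle. The algorithm of \cite{IKM} applies to any scalar potential, but for the eight real fields left in the 3HDM after gauge fixing its characteristic polynomial has degree $8\cdot3^7=17496$. The stationarity equations of the general 3HDM were written down in \cite{MN}. They have to be solved case by case, and may have infinitely many solutions.

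Our main aim is to give an explicit and finite list of conditions, necessary and sufficient for \textit{every} 3HDM quartic potential. It requires the roots of two polynomials of degree 75 in one variable, followed by two-doublet checks. A second aim is to show that the underlying relation between charge breaking and neutral directions can also yield closed formulae. We do this for $A_4$, where we prove the conjecture of \cite{LM}.

Several ingredients have precedents. The null vector of the matrix of bilinears, and an auxiliary potential to deal with special couplings, are used for $\Z2\times\Z2$ in \cite{AA2}. It is also observed there that the charge breaking phase equations take the neutral form with transformed couplings. The sextic determinant of a real biquadratic form is a familiar tool in the study of its zeros \cite{BS,BRSS}. Our $30\times30$ determinant is an instance of a determinantal resultant \cite{Buse}, and keeping the lowest order of a perturbed resultant is an idea of Canny \cite{Canny}. We prove below the properties that we need.

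We fix the notation in Section~\ref{sec:pot}. The general conditions are stated and proved in Section~\ref{sec:gen}. They are specialized to $\Z2\times\Z2$ and $\Z3$ in Section~\ref{sec:Z}, and the $A_4$ case is solved in Section~\ref{sec:A4}. Section~\ref{sec:global} treats the global minimum, and we conclude in Section~\ref{sec:concl}. Two computations are left to Appendices~\ref{app:J} and \ref{app:hess}.

\section{The Potential}
\label{sec:pot}

Let $\Phi$ be the $3\times2$ matrix whose rows are the doublets, and define
\begin{equation}
K=\Phi\Phi^\dagger,\qquad K_{ij}=\phi_j^\dagger\phi_i,\qquad r_i=K_{ii}.
\end{equation}
The matrices $K$ obtained in this way are exactly the positive semidefinite ones of rank at most two. Rank one corresponds to neutral directions, and rank two to charge breaking directions. The most general potential is \cite{MN}
\begin{equation}
V=\Tr(MK)+V_4,\qquad V_4=\Tr[K\,L(K)].
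\end{equation}
Here $M$ is Hermitian, and $L$ is a linear map on Hermitian matrices, self-adjoint for the product $\Tr(XX')$. In an orthonormal basis, $L$ is a real symmetric $9\times9$ matrix containing the 45 quartic couplings. We extend it complex-linearly to all $3\times3$ matrices.

By homogeneity it is enough to consider the compact set
\begin{equation}
\mathcal D=\{K\succeq0:\ \mathrm{rank}\,K\le2,\ \Tr K=1\},
\qquad m=\min_{\mathcal D}V_4 .
\end{equation}
We call the quartic potential BFB when $m\ge0$.\footnote{If $m>0$, the full potential is bounded from below for any $M$, and if $m<0$ it never is. For $m=0$ the answer depends on $M$. Our results determine $m$ itself, and hence distinguish the three cases.}

A nonzero vector of $\mathbb C^3$ can label two different objects,
\begin{equation}
K_z=\frac{zz^\dagger}{z^\dagger z},\qquad
\mathcal D_n=\{K\in\mathcal D:\ Kn=0\}.
\end{equation}
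The first is a neutral direction. The second consists of the fields obeying $\sum_i n_i^*\phi_i=0$, so on it the model reduces to a two Higgs doublet model (2HDM).

\section{BFB conditions in the general case}
\label{sec:gen}

\subsection{Necessary and sufficient conditions for BFB}

The conditions are built in four steps. The first two attach a polynomial to any pair $(L,Y)$, with $L$ as above and $Y$ a Hermitian matrix.

\subsubsection{Step 1}

In the quartic potential, replace each $\phi_j^\dagger\phi_i$ by $z_iw_j$, where $z,w\in\mathbb C^3$ are independent. The result,
\begin{equation}
\Tr[zw^T L(zw^T)]=w^TS(z)\,w,
\label{eq:S}
\end{equation}
defines a symmetric $3\times3$ matrix $S(z)$ with entries quadratic in $z$. Form the two sextics
\begin{equation}
P(z)=\det S(z),\qquad R(z)=(Yz)^T\adj S(z)\,(Yz),
\label{eq:PR}
\end{equation}
where $\adj$ denotes the adjugate. Neither depends on $z^*$.

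\subsubsection{Step 2}

Given $a,a'\in\mathbb C^3$, expand the derivatives of the sextics along the line through them,
\begin{equation}
(\partial_iP)(sa+ta')=\sum_{k=0}^5 g_{i,k}\,s^{5-k}t^k,\qquad
(\partial_iR)(sa+ta')=\sum_{k=0}^5 h_{i,k}\,s^{5-k}t^k .
\label{eq:gh}
\end{equation}
Let $G_i$ and $H_i$ be the $15\times10$ matrices with entries $(G_i)_{kl}=g_{i,k-l}$ and $(H_i)_{kl}=h_{i,k-l}$, taken to vanish unless $0\le k-l\le5$. Define
\begin{equation}
U[L,Y](\xi)=\det\begin{pmatrix}G_1&G_2&G_3\\ H_1&H_2&H_3\end{pmatrix},
\qquad \xi=a\times a'.
\label{eq:U}
\end{equation}
We show below that this $30\times30$ determinant depends only on $\xi$, and is homogeneous of degree 75 in it. For example, $a=(-\xi_2,1,0)$ and $a'=(-\xi_3,0,1)$ give its value at $(1,\xi_2,\xi_3)$.

\subsubsection{Step 3}

Form the two polynomials
\begin{equation}
U_{\rm n}=U[L,\one],\qquad U_{\rm c}=U[L^{-1},L^{-1}(\one)].
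\label{eq:Unc}
\end{equation}
For special couplings, $L$ may be singular or one of these may vanish identically. To cover all cases at once, let
\begin{equation}
J(K)=K^T+\diag(r_1,r_2,r_3),\qquad L_\epsilon=L+\epsilon J .
\label{eq:J}
\end{equation}
The map $J$ describes the potential $2\sum_ir_i^2+\sum_{i\ne j}(\phi_i^\dagger\phi_j)^2$. Evaluate Eq.~\eqref{eq:Unc} with $L_\epsilon$ in place of $L$, obtaining rational functions of $\epsilon$. We \textit{define} $U_{\rm n}$ and $U_{\rm c}$ as the first nonzero coefficients of their Laurent expansions at $\epsilon=0$. When $L$ is invertible and both polynomials in Eq.~\eqref{eq:Unc} are nonzero, this changes nothing.

\begin{theorem}
\label{th:main}
For all values of the 45 couplings, $U_{\rm n}$ and $U_{\rm c}$ exist and split into linear factors,
\begin{equation}
U_{\rm n}(\xi)\propto\prod_{\alpha=1}^{75}\xi^Tz_\alpha,\qquad
U_{\rm c}(\xi)\propto\prod_{\alpha=1}^{75}\xi^Tn_\alpha .
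\label{eq:split}
\end{equation}
The minimum $m$ is attained at one of the $K_{z_\alpha}$ or on one of the $\mathcal D_{n_\alpha}$. Hence the quartic potential is BFB if and only if, for every $\alpha$,
\begin{equation}
V_4(K_{z_\alpha})\ge0
\qquad\text{and}\qquad
V_4\ge0\ \text{ on the 2HDM subspace }\mathcal D_{n_\alpha}.
\label{eq:cond}
\end{equation}
\end{theorem}

Finding the factors is a problem in one variable. Restrict the polynomial to a line in the projective $\xi$ plane on which distinct factors have distinct zeros. At a simple root, the gradient of the polynomial is proportional to the corresponding $z_\alpha$ or $n_\alpha$. At a root of multiplicity $k$, the tensor of $k$-th derivatives is proportional to the $k$-th tensor power of that vector.

\subsubsection{Step 4}

The remaining 2HDM checks are known \cite{MMNN,Ivanov07}. We recall a form which also holds in marginal cases. Let the columns of the $3\times2$ matrix $E$ be an orthonormal basis of $n^\perp$. Then
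\begin{equation}
K=\tfrac12E\,(x_0+\vec x\cdot\vec\sigma)\,E^\dagger,\qquad x_0\ge|\vec x|,\qquad V_4=x^TL_n\,x,
\end{equation}
with $L_n$ a real symmetric $4\times4$ matrix. Set $\eta=\diag(1,-1,-1,-1)$. Since $V_4$ is even in $x$, we need $x^TL_nx\ge0$ whenever $x^T\eta x\ge0$. By the S-lemma \cite{PT}, this holds if and only if
\begin{equation}
L_n-\lambda\eta\succeq0\quad\text{for some }\lambda\ge0 .
\end{equation}
The allowed $\lambda$ form a compact interval, whose upper end is a root of $\det(L_n-\lambda\eta)$. So at most four values of $\lambda$ have to be tried.

For rational couplings all quantities in Steps 1 to 4 are algebraic numbers, and the test can be carried out exactly. We now prove Theorem~\ref{th:main}.

\subsection{From charge breaking to neutral directions}

Let $K$ be a minimum of $V_4$ on $\mathcal D$. The function $V_4-m(\Tr K)^2$ of $\Phi$ is non-negative and vanishes there. Setting its first variation to zero gives
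\begin{equation}
[L(K)-m\one]\,\Phi=0 .
\label{eq:stat}
\end{equation}
If $K=zz^\dagger$, this reads
\begin{equation}
L(zz^\dagger)\,z=m\,z .
\label{eq:statn}
\end{equation}
If $K$ has rank two, let $n$ be a unit vector with $Kn=0$. The Hermitian matrix in Eq.~\eqref{eq:stat} annihilates $n^\perp$, so
\begin{equation}
L(K)-m\one=\mu\,nn^\dagger
\label{eq:mu}
\end{equation}
for some real $\mu$. Suppose that $L$ is invertible, and put $Y=L^{-1}(\one)$. Then $K=mY+\mu L^{-1}(nn^\dagger)$, and $Kn=0$ becomes
\begin{equation}
\mu\,L^{-1}(nn^\dagger)\,n=-m\,Yn .
\label{eq:statc}
\end{equation}
Here $\mu$ and $m$ are not both zero, because $K\ne0$.

Eq.~\eqref{eq:statc} has the form of Eq.~\eqref{eq:statn}, with the pair $(L,\one)$ replaced by $(L^{-1},Y)$. Thus the null vector of a charge breaking minimum solves a \textit{neutral} stationarity equation for the inverse couplings.

\subsection{From neutral directions to plane sextics}

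Both equations involve a vector together with its conjugate. We eliminate the latter by introducing the subset of the complex projective plane
\begin{equation}
\mathcal Z[L,Y]=\{z:\ \nabla P(z)\times\nabla R(z)=0\}.
\end{equation}

\begin{lemma}
\label{lem:sextic}
Suppose that $z\ne0$ and $\mu L(zz^\dagger)z=\tau Yz$, with $\mu$ and $\tau$ real and not both zero. Then $z\in\mathcal Z[L,Y]$.
\end{lemma}

\noindent\textit{Proof.}
If $\mu=0$, then $Yz=0$. Since $R$ is quadratic in $Yz$, we get $\nabla R=0$. So we may take $\mu=1$.

The derivatives of Eq.~\eqref{eq:S} with respect to $w$ and $z$ are $2L(zw^T)z$ and $2w^TL(zw^T)$. Evaluate them at $w=z^*$. Using the hypothesis and its Hermitian conjugate, we find
\begin{equation}
S(z)\,w=\tau Yz,\qquad w^T(\partial_iS)\,w=2\tau\,(w^TY)_i .
\label{eq:Sw}
\end{equation}

We use the following fact. Let $B(z)$ be a symmetric matrix, and suppose that at some point $Bv=0$ and $v^T(\partial_iB)v=0$ for all $i$, with $v\ne0$. Then $\adj B$ is a multiple, possibly zero, of $vv^T$. Therefore $\partial_i\det B=\Tr(\adj B\,\partial_iB)=0$ at that point.

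If $\tau=0$, we apply this to $B=S$ and $v=w$, and obtain $\nabla P=0$. If $\tau\ne0$, we take
\begin{equation}
B=\begin{pmatrix}S(z)&Yz\\ (Yz)^T&d\end{pmatrix},\qquad
v=\begin{pmatrix}w\\-\tau\end{pmatrix},
\end{equation}
where the constant $d$ is the value of $w^TYz/\tau$ at the given point. By Eq.~\eqref{eq:Sw}, both $Bv$ and $v^T(\partial_iB)v$ vanish. As $\det B=dP-R$, we conclude that $\nabla R=d\,\nabla P$. \hfill$\square$

\subsection{The determinant}

\begin{lemma}
\label{lem:det}
The determinant in Eq.~\eqref{eq:U} is a homogeneous polynomial of degree 75 in $\xi$. It is nonzero if and only if $\mathcal Z[L,Y]$ is finite. In that case it is a product of linear forms $\xi^Tz$, with $z$ running over all the points of $\mathcal Z[L,Y]$, possibly with repetitions.
\end{lemma}

\noindent\textit{Proof.}
Call $g_i(s,t)$ and $h_i(s,t)$ the binary quintics in Eq.~\eqref{eq:gh}. The matrix in Eq.~\eqref{eq:U} represents the map
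\begin{equation}
(p_1,p_2,p_3)\mapsto\Big(\sum_ip_ig_i,\ \sum_ip_ih_i\Big),
\label{eq:map}
\end{equation}
from triples of binary forms of degree 9 to pairs of binary forms of degree 14.

An $SL(2,\mathbb C)$ transformation of $(a,a')$ amounts to a substitution in $(s,t)$. It acts on both spaces with unit determinant, so $U$ is invariant. The $SL(2,\mathbb C)$ invariants of the three pairs $(a_i,a'_i)$ are polynomials in the components of $a\times a'$ \cite{Weyl}. The degree of $U$ in $(a,a')$ is $30\cdot5=150$, so its degree in $\xi$ is 75.

Now take $\xi\ne0$. We claim that $U(\xi)=0$ exactly when the line $\xi^Tz=0$ meets $\mathcal Z$. If it does, the vectors $g$ and $h$ are linearly dependent at some $(s,t)\ne(0,0)$. All pairs in the image of the map \eqref{eq:map} obey the same linear relation at that point, so the map is not onto.

If it does not, the three components of $g\times h$, which have degree 10, have no common zero. An element $p$ of the kernel is orthogonal to $g$ and $h$, so $p=\varrho\,(g\times h)$ with $\varrho$ a rational function. The denominator of $\varrho$ divides all three components, and so it is constant. Since $p$ has degree 9, this forces $p=0$. The claim follows.

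An infinite $\mathcal Z$ contains a curve, which meets every line, and then $U\equiv0$. For finite $\mathcal Z$, the zero set of $U$ is the union of the planes $\xi^Tz=0$ with $z\in\mathcal Z$. These linear forms are therefore its irreducible factors. \hfill$\square$

\subsection{Arbitrary couplings}
\label{sec:limit}

The reason for the choice in Eq.~\eqref{eq:J} is the following property, proved in Appendix~\ref{app:J}.

\begin{lemma}
\label{lem:J}
The map $J$ is invertible, and both $\mathcal Z[J,\one]$ and $\mathcal Z[J^{-1},J^{-1}(\one)]$ are finite.
\end{lemma}

\noindent\textit{Proof of Theorem~\ref{th:main}.}
The polynomial $U[L,Y]$ is homogeneous in $L$ and in $Y$, and $L_\epsilon/\epsilon\to J$ as $\epsilon\to\infty$. By Lemmas~\ref{lem:det} and \ref{lem:J}, neither of the two rational functions of $\epsilon$ in Step 3 vanishes identically. So $U_{\rm n}$ and $U_{\rm c}$ exist. Moreover, for all small $\epsilon>0$, the map $L_\epsilon$ is invertible and both determinants are nonzero.

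By Lemma~\ref{lem:det}, these determinants factorize as in Eq.~\eqref{eq:split}, with unit vectors $z_\alpha(\epsilon)$ and $n_\alpha(\epsilon)$. Let $K(\epsilon)$ minimize the quartic potential of $L_\epsilon$ on $\mathcal D$. Apply Lemma~\ref{lem:sextic} to Eq.~\eqref{eq:statn} or to Eq.~\eqref{eq:statc}, according to the rank. It shows that, for some $\alpha$,
\begin{equation}
K(\epsilon)=z_\alpha(\epsilon)z_\alpha(\epsilon)^\dagger
\qquad\text{or}\qquad
K(\epsilon)\,n_\alpha(\epsilon)=0 .
\label{eq:alt}
\end{equation}

Choose a sequence $\epsilon\to0$ along which $K(\epsilon)$ and all 150 unit vectors converge, and along which the same alternative holds with the same $\alpha$. The products of linear forms converge to nonzero polynomials. Each determinant, divided by its leading power of $\epsilon$, converges to $U_{\rm n}$ or $U_{\rm c}$. Comparing the two limits gives Eq.~\eqref{eq:split}, with $z_\alpha$ and $n_\alpha$ the limiting vectors.

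The potentials converge uniformly on $\mathcal D$, so the limit of $K(\epsilon)$ minimizes $V_4$. By Eq.~\eqref{eq:alt}, it equals $K_{z_\alpha}$ or lies in $\mathcal D_{n_\alpha}$. This proves that the conditions \eqref{eq:cond} are sufficient. They are necessary because they only involve points of $\mathcal D$. \hfill$\square$

\medskip
Notice that many of the $z_\alpha$ and $n_\alpha$ may come from complex solutions with $w\ne z^*$. There is no need to identify and discard them, since every nonzero vector defines physical field configurations.

\section{BFB conditions in the $\Z2\times\Z2$ and $\Z3$ cases}
\label{sec:Z}

With $u=(\phi_2^\dagger\phi_3,\ \phi_3^\dagger\phi_1,\ \phi_1^\dagger\phi_2)^T$, both potentials are contained in
\begin{equation}
V_4=r^TAr+u^\dagger Bu+\sum_{k}\re(\gamma_ku_k^2),
\end{equation}
where $A$ is real symmetric and $B$ is Hermitian. The $\Z2\times\Z2$ model has diagonal $B$. The $\Z3$ model has $\gamma_k=0$, and its characteristic terms, such as $(\phi_1^\dagger\phi_2)(\phi_1^\dagger\phi_3)$, are the off-diagonal entries of $B$. Step 1 gives
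\begin{align}
S_{11}&=A_{11}z_1^2+B_{23}z_2z_3+\tfrac12(\gamma_3z_2^2+\gamma_2^*z_3^2),\nonumber\\
S_{23}&=(A_{23}+\tfrac12B_{11})\,z_2z_3+\tfrac12B_{32}z_1^2 ,
\label{eq:SZ}
\end{align}
and cyclic permutations. When $L$ is invertible, its inverse belongs to the same model. It is obtained from $A\to A^{-1}$, together with
\begin{equation}
\Z3:\ \ B\to4B^{-1},\qquad\quad
\Z2\times\Z2:\ \ (B_{kk},\gamma_k)\to\frac{4\,(B_{kk},-\gamma_k)}{B_{kk}^2-|\gamma_k|^2}.
\label{eq:inv}
\end{equation}
The matrix $Y=L^{-1}(\one)$ is diagonal, with $Y_{ii}=\sum_j(A^{-1})_{ij}$.

With these inputs, Theorem~\ref{th:main} provides necessary and sufficient conditions for the $\Z3$ model, with real or complex couplings. For $\Z2\times\Z2$, the sextics are cubics in the $z_i^2$. Since $J$ has this symmetry, Lemma~\ref{lem:J} shows that generic couplings of this model need no expansion in $\epsilon$. Here the dedicated test of \cite{AA2}, with at most 30 candidates for generic couplings, remains the shorter one.

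\section{BFB conditions in the $A_4$ case}
\label{sec:A4}

The group $A_4$ is generated by sign changes and cyclic permutations of the doublets. In the parameters of \cite{DIK,LM}, the potential is
\begin{align}
V_4&=\frac{\Lambda_0}{3}(\Tr K)^2+\frac{\Lambda_3}{2}\sum_i\Big(r_i-\frac{\Tr K}{3}\Big)^2+\sum_kW(u_k),\label{eq:A4}\\
W(u)&=\Lambda_1(\re u)^2+\Lambda_2(\im u)^2+\Lambda_4\re u\,\im u=b|u|^2+\re(\gamma u^2),
\end{align}
where $b=(\Lambda_1+\Lambda_2)/2$ and $\gamma=(\Lambda_1-\Lambda_2-i\Lambda_4)/2$. We also write $q_\pm=b\pm|\gamma|$ and $\omega=e^{2\pi i/3}$.

\subsection{Necessary and sufficient conditions for BFB}

\begin{theorem}
\label{th:A4}
For the potential in Eq.~\eqref{eq:A4}, $3m=\Lambda_0+\min\Sigma$, where $\Sigma$ runs over the following values, with $j=0,1,2$:
\begin{align}
\bullet\quad&\Lambda_3,\qquad\frac{\Lambda_3}{4},\qquad\frac{\Lambda_3+3q_-}{4},\qquad b+\re(\omega^j\gamma);\label{eq:S1}\\
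\bullet\quad&\frac{\Lambda_3q_-}{3\Lambda_3+q_-},\qquad\text{if }\ \Lambda_3>\max(0,-q_-);\label{eq:S2}\\
\bullet\quad&\frac{q_+q_-}{4[b-\re(\omega^j\gamma)]},\qquad\text{if }\ |\im(\omega^j\gamma)|<\sqrt3\,[b-\re(\omega^j\gamma)].\label{eq:S3}
\end{align}
The quartic potential is BFB if and only if $\Lambda_0+\Sigma\ge0$ for all of them.
\end{theorem}

These values come from two families of configurations in $\mathcal D$, which contain the Ans\"atze of \cite{LM}. What has to be proved is that nothing lies lower.

\textit{Family I} consists of the circulant matrices, with $r_i=1/3$ and $u_1=u_2=u_3=u$. Here $3u=x_0+\omega x_1+\omega^2x_2$, where the $x_j$ are the eigenvalues of $K$. One of them vanishes, so $3u$ runs over the sides of the triangle with vertices $1,\omega,\omega^2$. We have $3V_4-\Lambda_0=W(3u)$. On the side $3u=-\frac12+iy$, with $|y|\le\sqrt3/2$, this equals
\begin{equation}
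\tfrac14(b+\re\gamma)+y\im\gamma+y^2(b-\re\gamma).
\end{equation}
The other sides follow from $\gamma\to\omega^j\gamma$. The vertices give the last entry in Eq.~\eqref{eq:S1}, and minima inside the sides give Eq.~\eqref{eq:S3}.

\textit{Family II} has $K_{12}=K_{13}=0$ and $|K_{23}|^2=r_2r_3$. The best phase of $K_{23}$ gives $W=q_-r_2r_3$. At fixed $r_1$ the potential is then affine in $r_2r_3$, so we may take $r_2r_3=0$ or $r_2=r_3$. In the first case, $3V_4-\Lambda_0$ ranges between $\Lambda_3$ and $\Lambda_3/4$. In the second, with $r_2=r_3=x/2$,
\begin{equation}
3V_4-\Lambda_0=\tfrac14\Lambda_3(3x-2)^2+\tfrac34q_-x^2,\qquad0\le x\le1 .
\end{equation}
The end points give $\Lambda_3$ and $(\Lambda_3+3q_-)/4$, and an interior minimum gives Eq.~\eqref{eq:S2}.

\subsection{Two lemmas}

The first lemma extends Eq.~\eqref{eq:statc} to second order, and holds in any 3HDM. Define $\hat L(X)=L(X)-m\one\Tr X$, so that Eq.~\eqref{eq:mu} reads $\hat L(K)=\mu\,nn^\dagger$.

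\begin{lemma}
\label{lem:index}
Let $K$ be a minimum of rank two, with unit null vector $n$. Suppose that $\hat L$ is invertible, with $\nu$ negative eigenvalues. Then $n$ is a stationary point of
\begin{equation}
\hat V(z)=\Tr[K_z\,\hat L^{-1}(K_z)].
\end{equation}
If its Hessian on the four real directions $n^\perp$ has $\nu'$ positive eigenvalues, then $\nu+\nu'$ equals $1$ or $5$.
\end{lemma}

\noindent\textit{Proof.}
Invertibility gives $\mu\ne0$. The matrix $X=\hat L^{-1}(nn^\dagger)=K/\mu$ satisfies $Xn=0$ and is definite on $n^\perp$. For $y\in n^\perp$, put $N=yn^\dagger+ny^\dagger$. Since $Xn=0$, the expansion of $\hat V(n+y)$ starts at second order, with
\begin{equation}
\hat H(y)=\Tr[N\hat L^{-1}(N)]+2y^\dagger Xy .
\end{equation}
Consider the following real quadratic form in a Hermitian matrix $\delta$, a vector $y\in n^\perp$ and a real number $t$:
\begin{equation}
\Omega=\Tr[\delta\hat L(\delta)]-2\Tr[\delta\,(N+t\,nn^\dagger)]-2y^\dagger Xy .
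\end{equation}
We count its negative eigenvalues in two ways.

Completing the square in $\delta$ leaves $-\hat H(y)$, since the terms in $t$ vanish by $Xn=0$. The count is therefore $\nu+\nu'$.

Completing the square in $y$ instead contributes four negative eigenvalues if $\mu>0$, and none if $\mu<0$. It leaves
\begin{equation}
H(\delta)-2t\,n^\dagger\delta n,\qquad
H(\delta)=\Tr[\delta\hat L(\delta)]+2\mu\,(\delta n)^\dagger K^{+}(\delta n),
\label{eq:H}
\end{equation}
where $K^+$ is the inverse of $K$ on $n^\perp$, extended by $K^+n=0$. This form has one more negative eigenvalue than the restriction of $H$ to $n^\dagger\delta n=0$.

Any $\delta$ with $n^\dagger\delta n=0$ can be written as $\Phi\Psi^\dagger+\Psi\Phi^\dagger$, and then $(\delta n)^\dagger K^+(\delta n)=|\Psi^\dagger n|^2$. Thus $H(\delta)$ is the second order term of $V_4-m(\Tr K)^2$ under $\Phi\to\Phi+\Psi$, and is non-negative at a minimum. The count is therefore $5$ or $1$. \hfill$\square$

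\medskip
The second lemma, proved in Appendix~\ref{app:hess}, concerns only neutral directions.

\begin{lemma}
\label{lem:hess}
Take a potential of the form \eqref{eq:A4} with $\im\gamma^3\ne0$. Let $z$ be a stationary point of $V_4(K_z)$ with $z_1z_2z_3\ne0$. Then either $z\propto(1,\omega^j,\omega^{2j})$ up to sign changes, or the Hessian on $z^\perp$ has negative determinant.
\end{lemma}

\subsection{Proof of Theorem~\ref{th:A4}}

We must show that $m$ is attained in family I or II. Both families are compact and independent of the couplings. By continuity, we may then assume $\Lambda_3\,q_+q_-\im\gamma^3\ne0$. If $\Lambda_3<0<q_-$, the matrix $K=\diag(1,0,0)$ minimizes each term of Eq.~\eqref{eq:A4}, and it belongs to family II. We exclude this case from now on.

Suppose first that the minimum is neutral, $K=K_z$. Its Hessian cannot have negative determinant. By Lemma~\ref{lem:hess}, either a component of $z$ vanishes or $z\propto(1,\omega^j,\omega^{2j})$ up to signs. After an $A_4$ transformation, $K$ lies in family II or I, respectively. This recovers the result of \cite{BI}.

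Suppose now that the minimum has rank two. The eigenvalues of $\hat L$ are
\begin{equation}
\Lambda_0-3m\ \ (\text{once}),\qquad
\Lambda_3/2\ \ (\text{twice}),\qquad
q_\pm/2\ \ (\text{three times each}).
\end{equation}
There are two possibilities.
\begin{itemize}
\item If $q_->0$ and $\Lambda_3>0$, then $V_4>\Lambda_0/3$ on $\mathcal D$, because equality would require the rank three matrix $\one/3$. Hence $\Lambda_0-3m<0$ and $\nu=1$.
\item If $q_-<0$, the point $r_i=1/3$ of family II gives $3m\le\Lambda_0+q_-/3$. Hence $\Lambda_0-3m>0$, and $\nu$ is one of $3,5,6,8$.
\end{itemize}
In both cases $\hat L$ is invertible, and Lemma~\ref{lem:index} applies. It rules out $\nu=6$ and $\nu=8$. So $\nu$ is odd, and $\nu'$ is even.

The map $\hat L^{-1}$ again describes a potential of the form \eqref{eq:A4}. By Eq.~\eqref{eq:inv}, its $\gamma$ is a nonzero real multiple of the original one, so Lemma~\ref{lem:hess} applies to $\hat V$. A $4\times4$ Hessian with negative determinant would have odd $\nu'$. After an $A_4$ transformation, we are therefore left with $n\propto(1,\omega^j,\omega^{2j})$ or $n_1=0$.

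Finally, $K=\mu\hat L^{-1}(nn^\dagger)$ inherits every $A_4$ symmetry of $nn^\dagger$. In the first case $K$ is circulant, and belongs to family I. In the second it is invariant under $\phi_1\to-\phi_1$, so $K_{12}=K_{13}=0$. The equation $Kn=0$ then makes the remaining $2\times2$ block singular, and $K$ belongs to family II. \hfill$\square$

\subsection{Comparison with the conditions of Refs.~\cite{LM} and \cite{BRS}}

The necessary conditions of \cite{LM} require $V_4\ge0$ on their $t$-paths, which make up family I. They also require it on their $q$-paths and at their point $\overline A$, which together contain the minima of family II. Theorem~\ref{th:A4} shows that those conditions are sufficient, as conjectured.

For the same potential, the lower bound of \cite{BRS} gives
\begin{equation}
\Lambda_0+\Lambda_3\ge0,\qquad\Lambda_0+\min(0,b)-|\gamma|\ge0 .
\end{equation}
It thus rejects every potential with $\Lambda_0<0$. In contrast, Theorem~\ref{th:A4} allows a range of negative $\Lambda_0$ whenever $\Lambda_3>0$ and $q_->0$. For instance, $\Lambda_1=\Lambda_2=\Lambda_3=1$ and $\Lambda_4=0$ give the exact condition $\Lambda_0\ge-1/4$. This can be checked directly, since then $V_4=\Lambda_0/3+(\Tr K^2-1/3)/2$ on $\mathcal D$, where the least value of $\Tr K^2$ is $1/2$.

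\section{The global minimum}
\label{sec:global}

We return to the general 3HDM and include the quadratic terms. Put $M_\epsilon=M+\epsilon\one$, and repeat Step 3 with
\begin{equation}
U[L_\epsilon,M_\epsilon]\qquad\text{and}\qquad U[L_\epsilon^{-1},L_\epsilon^{-1}(M_\epsilon)].
\label{eq:UM}
\end{equation}

\begin{theorem}
Let $m>0$ and let $M$ be arbitrary. The leading coefficients at $\epsilon=0$ of the two determinants in Eq.~\eqref{eq:UM} split as in Eq.~\eqref{eq:split}. The full potential attains its global minimum at a non-negative multiple of some $z_\alpha z_\alpha^\dagger$, or at a matrix with $Kn_\alpha=0$ for some $\alpha$.
\end{theorem}

\noindent\textit{Proof.}
Since $(L_\epsilon,M_\epsilon)/\epsilon\to(J,\one)$ as $\epsilon\to\infty$, both determinants are nonzero for small $\epsilon>0$. Because $m>0$, the perturbed potentials have minima $K(\epsilon)$ which stay bounded as $\epsilon\to0$. They satisfy $[2L_\epsilon(K)+M_\epsilon]\Phi=0$. For rank one and rank two, respectively, this gives
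\begin{equation}
2L_\epsilon(zz^\dagger)z=-M_\epsilon z,\qquad
\mu L_\epsilon^{-1}(nn^\dagger)n=L_\epsilon^{-1}(M_\epsilon)\,n ,
\end{equation}
with $\mu$ real. Lemma~\ref{lem:sextic} applies to both equations, and the case $K(\epsilon)=0$ is already included in the statement. The limit $\epsilon\to0$ is taken as in Section~\ref{sec:limit}. \hfill$\square$

\medskip
To decide whether a chosen vacuum is global, one therefore compares its depth with that along at most 75 rays and in at most 75 2HDMs. The minimization of the latter is known \cite{MMNN}.

\section{Conclusions}
\label{sec:concl}

We have given necessary and sufficient BFB conditions for an arbitrary 3HDM quartic potential. Two observations make this possible. Charge breaking minima are controlled by the neutral directions of the inverse couplings, and neutral stationary points lie where the gradients of two plane sextics are parallel. One fixed auxiliary potential extends the result to all degenerate cases, including those with continuous symmetries.

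The lower bounds of \cite{BRS} can thus be replaced by exact conditions in every 3HDM, in particular for $\Z3$. The same determinants locate a global minimum. For $A_4$, the second order version of the first observation leads to closed formulae, and proves the conjecture of \cite{LM}.

Our results are analytic. We have not studied the speed or numerical conditioning of the general test, and we do not claim that 75 is the smallest possible number of candidates. In a large scan, it would be natural to apply the exact test only to the points rejected by inexpensive sufficient conditions.

\appendix

\section{The auxiliary potential}
\label{app:J}

Here we prove Lemma~\ref{lem:J}. Let $J_\beta(K)=K^T+\beta\diag(r_1,r_2,r_3)$. Then $J=J_1$, $J^{-1}=J_{-1/2}$ and $J^{-1}(\one)=\one/2$. It suffices to show that $\mathcal Z[J_\beta,\one]$ is finite for $\beta=1$ and $\beta=-1/2$.

Put $x_i=z_i^2$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $x_i$. The matrix $S$ is diagonal, with $S_{ii}=e_1+\beta x_i$. Therefore
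\begin{equation}
P=(1+\beta)\,e_1^3+\beta^2e_1e_2+\beta^3e_3,\qquad
R=e_1^3+2\beta\,e_1e_2+3\beta^2e_3 .
\end{equation}
The $2\times2$ determinant of the first two pairs of coefficients is $\beta(\beta+2)$, and that of the last two is $\beta^4$. Neither vanishes. So a nontrivial linear combination of $P$ and $R$ cannot be a multiple of $e_3$ or of $e_1^3$, and in particular it is not zero.

Suppose that $\mathcal Z$ contains an irreducible curve $\Gamma$. The irreducible factors of $P$ are the three distinct smooth conics $S_{ii}$. If one of them divided the symmetric polynomial $R$, all three would, making $R$ proportional to $P$. Thus $P$ and $R$ do not both vanish on $\Gamma$.

Say that $R$ does not; the other case is the same with $P$ and $R$ exchanged. At the points of $\Gamma$ with $R\ne0$, Euler's identity and $\nabla P\times\nabla R=0$ give $\nabla P=(P/R)\nabla R$. Hence $P/R$ is a constant $t$ on $\Gamma$, and the sextic $C=P-tR$ is singular along $\Gamma$. Write
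\begin{equation}
C=k_1e_1^3+k_2e_1e_2+k_3e_3 .
\end{equation}

If $\Gamma$ is a line $z_i=0$, then $C$ vanishes at $x_i=0$. This forces $k_1=k_2=0$, which was excluded.

Otherwise, the map $z\mapsto x$ is locally invertible at a general point of $\Gamma$. As a cubic in $x$, $C$ is then singular along a curve, and so has a repeated linear factor. This factor is unique, hence invariant under permutations up to scale, hence proportional to $e_1$. But $e_1^2$ divides $C$ only if $k_2=k_3=0$, which was also excluded. So $\mathcal Z$ contains no curve, and is finite. \hfill$\square$

\section{Neutral stationary points of the $A_4$ potential}
\label{app:hess}

Here we prove Lemma~\ref{lem:hess}. Let $\rho_i=|z_i|^2>0$ and $\psi_i=\arg(\gamma u_i^2)$. The phases obey $\sum_i\psi_i=\vartheta$ modulo $2\pi$, where $\vartheta=3\arg\gamma$ and $\sin\vartheta\ne0$. At fixed $\sum_i\rho_i$, up to an additive constant and a positive factor, the potential is
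\begin{equation}
G=\kappa\sum_i\rho_i^2+2\sum_i\rho_j\rho_k\cos\psi_i ,
\end{equation}
with $\kappa$ real and $(i,j,k)$ cyclic. We write $s_i=\sin\psi_i$ and $c_i=\cos\psi_i$.

As in \cite{AA2}, stationarity in the phases makes the three products $\rho_j\rho_ks_i$ equal. Their common value is nonzero, because $\sin\vartheta\ne0$. Rescaling $\rho$, and reversing the signs of all angles if needed, we may take $\rho_i=s_i>0$. Stationarity in $\rho$ then says that $\kappa s_i+s_jc_k+s_kc_j$ does not depend on $i$. In other words,
\begin{equation}
f(\psi_1)=f(\psi_2)=f(\psi_3),\qquad f(\psi)=\kappa\sin\psi+\sin(\vartheta-\psi).
\end{equation}
The function $f$ is a nonzero sinusoid. It takes each value at most twice in a period, and at two such points its slopes are opposite and nonzero.

If all the $\psi_i$ coincide, then so do the $\rho_i$ and the $u_i^2$. Sign changes of the doublets make the $u_i$ equal. Since $u_1u_2u_3>0$, we obtain $z\propto(1,\omega^j,\omega^{2j})$.

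Otherwise, we may assume that $\psi_1=\psi_2\ne\psi_3$. Writing $f_i=f(\psi_i)$ and $f_i'=f'(\psi_i)$, we have $f_1=f_3$ and $f_3'=-f_1'\ne0$, where
\begin{align}
f_1&=\kappa s_1+s_1c_3+c_1s_3,& f_3&=\kappa s_3+2s_1c_1,\nonumber\\
f_1'&=\kappa c_1-c_1c_3+s_1s_3,& f_3'&=\kappa c_3-c_1^2+s_1^2 .
\label{eq:fs}
\end{align}
For variations with $\sum_i\delta\rho_i=\sum_i\delta\psi_i=0$, the second order term of $G$ is
\begin{equation}
\sum_i\left[\kappa\,\delta\rho_i^2+2c_i\,\delta\rho_j\delta\rho_k
+2s_js_k\,\delta\rho_i\delta\psi_i-s_js_kc_i\,\delta\psi_i^2\right].
\end{equation}
It is symmetric under $1\leftrightarrow2$, and splits into two blocks. In the odd block, $\delta\rho$ and $\delta\psi$ are proportional to $(1,-1,0)$. In the even block, they are proportional to $(1,1,-2)$. The two matrices are
\begin{align}
H_{\rm odd}&=2\begin{pmatrix}\kappa-c_3&s_1s_3\\ s_1s_3&-s_1s_3c_1\end{pmatrix},\\
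H_{\rm even}&=2\begin{pmatrix}3\kappa+c_3-4c_1&s_1(2s_1+s_3)\\ s_1(2s_1+s_3)&-s_1(s_3c_1+2s_1c_3)\end{pmatrix}.
\end{align}
Expanding with Eq.~\eqref{eq:fs}, one verifies the polynomial identities
\begin{align}
\det H_{\rm odd}&=-4s_1s_3f_1',\\
\det H_{\rm even}&=-4s_1\left[(2s_1+s_3)(f_1'+2f_3')-2(c_1-c_3)(f_1-f_3)\right].
\end{align}
With $f_1=f_3$ and $f_3'=-f_1'$, their product is
\begin{equation}
-16\,s_1^2s_3\,(2s_1+s_3)\,f_1'^{\,2}<0 .
\end{equation}
At a stationary point the sign of the Hessian determinant does not depend on the coordinates, which completes the proof. \hfill$\square$

\end{document}
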